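# The numerical index of a JB\*-triple: a short proof and the exact value

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cabezas and Peralta proved that a JBW\*-triple has numerical index 1 if it is commutative, and numerical index between 1/e and 1/2 otherwise. Their proof uses the classification of JBW\*-triples. We give a short proof from one elementary lemma on hermitian operators and the Peirce decomposition. The argument extends to all JB\*-triples. A separate argument raises the lower bound to 1/2. These two extensions answer two questions of Cabezas and Peralta.

## 1. Introduction

All spaces whose index we consider are complex and non-zero. A *state pair* of a Banach space $X$ is a pair $(x,\varphi)\in X\times X^*$ with $\|x\|=\|\varphi\|=\varphi(x)=1$. The numerical radius of $T\in B(X)$ and the numerical index of $X$ are
$$v(T)=\sup\{|\varphi(Tx)|:(x,\varphi)\text{ a state pair}\},\qquad n(X)=\inf\{v(T):\|T\|=1\}.$$

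In a JB\*-triple we write $L(a,b)x=\{a,b,x\}$. The triple is *commutative* if all the operators $L(a,b)$ commute. A *JBW\*-triple* is a JB\*-triple $M$ with a predual $M_*$.

### Known results

Huruya [Hu] proved that a C\*-algebra has index 1 if it is commutative and 1/2 otherwise. Iochum, Loupias and Rodríguez-Palacios [ILR] proved the analogue for JB\*-algebras, extending earlier work of Rodríguez-Palacios. Martín [M2] proved that $n(X)=n(X^*)$ for L-embedded spaces, which include preduals of JBW\*-triples. The main theorem for triples is due to Cabezas and Peralta.

**Theorem A** ([CP, Lemma 3.1 and Theorem 3.6]). *Every commutative JB\*-triple has numerical index 1. If $M$ is a JBW\*-triple, then $n(M)=n(M_*)=1$ when $M$ is commutative, and*
$$1/e\le n(M)=n(M_*)\le 1/2$$
*otherwise.*

They also prove $n(E)\le 1/2$ for a JB\*-triple $E$ under either of two hypotheses: some singly generated inner ideal of $E$ is non-associative, or the atomic part of $E^{**}$ contains a Cartan factor of rank at least 2 [CP, Corollary 3.11 and Theorem 3.12].

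The proof in [CP] is the only earlier proof of Theorem A known to me. It uses the Horn–Neher structure theory to split $M$ into a continuous part and tensor products of abelian von Neumann algebras with Cartan factors. It then treats three kinds of non-commutative summand separately. This requires the Kaplansky-type theorem of [ILR], an embedding of triples into JB\*-algebras, and the Shirshov–Cohn theorem. The results for JB\*-triples also use a Kadison transitivity theorem.

### What is new

Section 3 proves Theorem A without any of those tools, and without the known value of the index of non-commutative C\*-algebras or JB\*-algebras. One estimate covers all non-commutative cases. If $p$ is any tripotent and $b\ne0$ lies in its Peirce 1-space, then whichever of $L(p,b)$ and $L(b,p)$ has the larger norm has numerical radius at most half its norm.

Sections 4 and 5 are not needed for Theorem A. They prove two further results.

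**Theorem B.** *Every non-commutative JB\*-triple $E$ satisfies $n(E)\le 1/2$.*

**Theorem C.** *Every JB\*-triple $E$ satisfies $n(E)\ge 1/2$.*

Theorem B contains the two partial results quoted above and answers [CP, Problem 3.13]. Theorem C answers [CP, Problem 3.15]. No result of [CP] is used in our proofs.

## 2. Standard facts

**Numerical ranges** ([BD]). An operator $H$ is *hermitian* if $\varphi(Hx)$ is real for every state pair.

**(N1)** If $H$ is hermitian, then $\exp(itH)$ is an isometry for every real $t$, the spectrum of $H$ is real, and $v(H)$ equals the spectral radius of $H$.

**(N2)** For every operator $T$ we have $v(T^*)=v(T)$ and $\|\exp T\|\le \exp v(T)$. For every $X$ we have $1/e\le n(X^*)\le n(X)\le 1$. The bound $1/e$ is the Bohnenblust–Karlin theorem.

**Triples** ([K], [C]). A JB\*-triple is a Banach space with a continuous triple product that is symmetric and bilinear in the outer variables and conjugate linear in the middle one. Each $L(a,a)$ is hermitian with non-negative spectrum, $\|\{a,a,a\}\|=\|a\|^3$, and
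$$[L(a,b),L(x,y)]=L(\{a,b,x\},y)-L(x,\{b,a,y\}).\tag{1}$$

**(J1) Peirce decomposition** ([FR, §1], [C]). A *tripotent* is an element $p$ with $\{p,p,p\}=p$. It gives a decomposition $E=E_0(p)\oplus E_1(p)\oplus E_2(p)$, where $L(p,p)$ acts on $E_j(p)$ as the scalar $j/2$. The associated projections $P_j(p)$ are contractive, and $P_2(p)x=\{p,\{p,x,p\},p\}$. With $E_j=0$ for $j\notin\{0,1,2\}$,
$$\{E_i,E_j,E_k\}\subseteq E_{i-j+k},\qquad \{E_0,E_2,E\}=\{E_2,E_0,E\}=0,$$
$$\|x_0+x_2\|=\max(\|x_0\|,\|x_2\|)\qquad(x_0\in E_0,\ x_2\in E_2).$$
The space $E_2(p)$ is a unital JB\*-algebra with product $\{x,p,y\}$.

**(J2) Duality** ([D], [BT], [KU]). The bidual of a JB\*-triple is a JBW\*-triple containing it as a subtriple. In a JBW\*-triple $M$ the product is separately weak\* continuous, and $M^*=M_*\oplus_1 Z$ for a closed subspace $Z$. Each extreme point $u$ of the closed unit ball of $M$ is a tripotent with $M_0(u)=0$.

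**(J3) Spectral theorem** ([K, §1], [Ho, §3]). Let $a$ be a non-zero element of a JBW\*-triple. The weak\* closed subtriple $W$ generated by $a$ is a commutative von Neumann algebra, with $\{f,g,h\}=fg^*h$ and $a\ge0$. If $f$ is continuous and $f(0)=0$, then $f(a)$ lies in the norm closed subtriple generated by $a$.

## 3. Proof of Theorem A

**Lemma 1.** *Let a Banach space be the direct sum of closed subspaces $X$ and $Y$. Let $H$ be a hermitian operator with $HX\subseteq Y$ and $HY\subseteq X$. Then $v(H)\le\|H|_X\|$.*

*Proof.* Assume $v(H)>0$. By (N1), the spectrum of $H$ contains a real $\rho$ with $|\rho|=v(H)$. As a boundary point of the spectrum, $\rho$ is an approximate eigenvalue. So there are unit vectors $x_n+y_n$, with $x_n\in X$ and $y_n\in Y$, such that $H(x_n+y_n)\approx\rho(x_n+y_n)$. Here $\approx$ means that the difference tends to 0 in norm.

Taking components gives $Hx_n\approx\rho y_n$ and $Hy_n\approx\rho x_n$. Thus $H(x_n\pm y_n)\approx\pm\rho(x_n\pm y_n)$. The isometry $U=\exp\big(i\pi H/(2\rho)\big)$ therefore satisfies
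$$U(x_n\pm y_n)\approx\pm i(x_n\pm y_n).$$
Adding these two relations gives $Ux_n\approx iy_n$, so $\|x_n\|-\|y_n\|\to0$. Since $\|x_n\|+\|y_n\|\ge1$ and $Hx_n\approx\rho y_n$, we get $\|Hx_n\|/\|x_n\|\to|\rho|$. ∎

**Lemma 2.** *Let $p$ be a tripotent in a JB\*-triple $E$. Let $a\in E_2(p)$, and let $b\in E$ satisfy $P_2(p)b=0$. Then $A=L(a,b)$ and $B=L(b,a)$ satisfy*
$$v(A)=v(B)\le\tfrac12\max(\|A\|,\|B\|).$$

*Proof.* By (J1), the $E_0$-component of $b$ contributes nothing to $A$ or $B$. Hence $AE_j\subseteq E_{j+1}$ and $BE_j\subseteq E_{j-1}$. For $|\lambda|=1$, the operator
$$H_\lambda=\lambda A+\bar\lambda B=L(\lambda a+b,\lambda a+b)-L(a,a)-L(b,b)$$
is hermitian. It maps each of $E_1$ and $E_0\oplus E_2$ into the other. For $x\in E_1$ we have $Ax\in E_2$ and $Bx\in E_0$, so $\|H_\lambda x\|=\max(\|Ax\|,\|Bx\|)$. Lemma 1 gives $v(H_\lambda)\le\max(\|A\|,\|B\|)$.

Let $(z,\varphi)$ be a state pair. Since $\varphi(H_\lambda z)$ is real for every $\lambda$, we have $\varphi(Bz)=\overline{\varphi(Az)}$. Therefore
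$$2|\varphi(Az)|=2|\varphi(Bz)|=\max_{|\lambda|=1}\varphi(H_\lambda z)\le\max(\|A\|,\|B\|).\qquad∎$$

It remains to find a tripotent with non-zero Peirce 1-space. Commutativity criteria of this kind appear in [DT, Theorem 4.3] and [CP, Theorem 2.10]. The version we need follows directly from the spectral theorem.

**Lemma 3.** *Let $a$ be an element of a JBW\*-triple $M$ such that $L(a,a)$ fails to commute with some $L(x,y)$. Then $M_1(p_t)\neq0$ for some $t>0$, where $p_t=\chi_{(t,\infty)}(a)\in W$.*

*Proof.* For $\delta>0$ put $q_k=p_{k\delta}-p_{(k+1)\delta}$. The finite sum $a_\delta=\sum_{k\ge1}k\delta\,q_k$ satisfies $\|a-a_\delta\|\le\delta$. Orthogonal projections $q,q'\in W$ have $q'\in M_0(q)$, so $L(q,q')=0$. Hence
$$L(a_\delta,a_\delta)=\sum_{k\ge1}(k\delta)^2\big(L(p_{k\delta},p_{k\delta})-L(p_{(k+1)\delta},p_{(k+1)\delta})\big).$$
Letting $\delta\to0$, we see that some $L(p_t,p_t)$ fails to commute with $L(x,y)$.

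Suppose $M_1(p_t)=0$. In terms of Peirce components, we then have $L(x,y)=L(x_0,y_0)+L(x_2,y_2)$. This operator preserves the eigenspaces of $L(p_t,p_t)$ and so commutes with it, a contradiction. ∎

**The non-commutative case.** Let $M$ be a non-commutative JBW\*-triple. By polarization, some $L(a,a)$ fails to commute with some $L(x,y)$. Lemma 3 gives a tripotent $p$ and a non-zero $b\in M_1(p)$. Since $L(b,p)p=b/2$, the operator $L(b,p)$ is non-zero. Lemma 2, applied to $L(p,b)$ and $L(b,p)$, gives $n(M)\le1/2$. The bound $n(M)\ge1/e$ is in (N2).

**The commutative case.** As in [CP], we pass to the bidual. If $E$ is commutative, so is $M=E^{**}$, by separate weak\* continuity. Let $u$ be an extreme point of the unit ball of $M$. For $x\in M_1(u)$,
$$x/4=L(u,u)L(x,u)u=L(x,u)L(u,u)u=x/2,$$
so $x=0$. Thus $M=M_2(u)$ is a unital JB\*-algebra whose multiplication operators $L(x,u)$ commute. It is therefore associative, that is, a commutative C\*-algebra $C(K)$. Since $n(C(K))=1$ [DMPW], (N2) gives $n(E)=1$.

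**The predual.** The equality $n(M_*)=n(M)$ is Martín's [M2]. We include his argument for completeness. By (N2), it suffices to show $n(M_*)\le n(M)$.

Let $T\in B(M)$. For $f\in M_*$, write $T^*f=Rf+Sf$ according to $M^*=M_*\oplus_1Z$. Fix a unit vector $f_0\in M_*$. Choose a unit vector $g\in M_*$ with $Rf_0=\|Rf_0\|g$, and $\omega\in Z^*$ with $\|\omega\|\le1$ and $\omega(Sf_0)=\|Sf_0\|$. Define $T_0\in B(M_*)$ by $T_0f=Rf+\omega(Sf)g$. Then $\|T_0f_0\|=\|T^*f_0\|$.

If $(f,x)$ is a state pair of $M_*$, put $F=x\oplus x(g)\omega$. Then $(f,F)$ is a state pair of $M^*$, and $x(T_0f)=F(T^*f)$. Hence
$$n(M_*)\|T^*f_0\|\le v(T_0)\le v(T^*)=v(T).$$
Taking the supremum over $f_0$ gives $n(M_*)\|T\|\le v(T)$. This completes the proof of Theorem A. ∎

## 4. Proof of Theorem B

A JB\*-triple need not contain non-zero tripotents. We apply Lemma 2 with the tripotent in the bidual and the two other elements in $E$.

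Let $E$ be non-commutative and put $M=E^{**}$. By polarization and Lemma 3, there are $a\in E$ and $t>0$ with $M_1(p_t)\ne0$. Choose continuous functions $f_n:\mathbb R\to[0,1]$ with
$$f_n=0\ \text{ on }\left(-\infty,t+\tfrac1{n+1}\right],\qquad f_n=1\ \text{ on }\left[t+\tfrac1n,\infty\right).$$
Put $a_n=f_n(a)\in E$, $D_n=L(a_n,a_n)$ and $D=L(p_t,p_t)$.

Let $\mathbf 1$ be the unit of $W$. For self-adjoint $w\in W$, identity (1) applied to $[L(w,\mathbf 1),L(w,\mathbf 1)]=0$ gives $L(w,w)=L(w^2,\mathbf 1)$. Since $a_n^2\to p_t$ weak\*, it follows that $D_nx\to Dx$ weak\* for every $x\in M$.

We claim that
$$D_m(I-D_n)x\ne0\quad\text{for some }m<n\text{ and some }x\in E.\tag{2}$$
Otherwise $D_m(I-D_n)=0$ on $M$ for all $m<n$, by weak\* density. Letting first $n\to\infty$ and then $m\to\infty$ gives $D(I-D)=0$. But $D(I-D)$ acts as $1/4$ on $M_1(p_t)\neq0$. This proves (2).

Fix $m,n,x$ as in (2), and put $b=x-D_nx\in E$ and $q=p_{t+1/(m+1)}$. Then $a_m\in M_2(q)$ and $a_n-q\in M_0(q)$. Therefore
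$$D_n=L(q,q)+L(a_n-q,a_n-q)$$
preserves the Peirce spaces of $q$ and is the identity on $M_2(q)$. It follows that $P_2(q)b=0$.

So Lemma 2 applies to $L(a_m,b)$ and $L(b,a_m)$ on $M$. The second operator is non-zero, because $L(b,a_m)a_m=D_mb\ne0$. Both operators are weak\* continuous and preserve $E$, so they are the second adjoints of their restrictions to $E$. The restrictions thus have the same norms and numerical radii. Hence $n(E)\le1/2$. ∎

## 5. Proof of Theorem C

The classical bound $1/e$ comes from Cauchy's estimate for $\exp(\zeta T)$. We sharpen that estimate using Möbius transformations of the ball, a technique going back to Harris [Ha]. Two more standard facts about a JBW\*-triple $M$ are needed.

**(J4)** ([FR, Proposition 4]). If $\varphi$ is an extreme point of the unit ball of $M_*$, there is a non-zero tripotent $p$ with $P_2(p)x=\varphi(x)p$ for all $x$. In particular, $\varphi(p)=1$ and $\{p,x,p\}=\overline{\varphi(x)}\,p$.

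**(J5)** ([K], [C, §3.2]). For $\|a\|<1$, the open unit ball has a biholomorphic automorphism $g_a$ with $g_a(0)=a$ and $g_a'(0)=B(a,a)^{1/2}$. Here
$$B(a,a)x=x-2\{a,a,x\}+\{a,\{a,x,a\},a\},$$
and the square root is the one with positive spectrum.

Let $T\in B(E)$ have $v(T)\le1$. We must show that $\|T\|\le2$. Put $M=E^{**}$, and write $T$ also for $T^{**}$.

By the Krein–Milman theorem, $\|T\|$ is the supremum of $\|T^*\varphi\|$ over the extreme points $\varphi$ of the unit ball of $E^*$. Fix such a $\varphi$, with $p$ as in (J4). The weak\* continuous functional $T^*\varphi$ attains its norm at an extreme point $u$ of the unit ball of $M$. So it suffices to prove
$$\kappa:=\varphi(Tu)=\|T^*\varphi\|\le2.$$

Since $M_0(u)=0$, (J5) gives, for $0<t<1$,
$$G_t:=g_{tu}'(0)=\sigma^2P_2(u)+\sigma P_1(u),\qquad \sigma=\sqrt{1-t^2}.$$

**Step 1: the norm of $\varphi\circ G_t$.** Put $\alpha=\varphi(P_2(u)p)$, so that $1-\alpha=\varphi(P_1(u)p)$. Both numbers have modulus at most 1. Also $(1+\alpha)/2=\varphi(L(u,u)p)$ is real, because $(p,\varphi)$ is a state pair. Hence $0\le\alpha\le1$. Define $N(t)>0$ by
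$$N(t)^2=\varphi(G_t^2p)=(1-t^2)(1-\alpha t^2).$$

The Peirce rules give $\{G_tx,y,G_tz\}=G_t\{x,G_ty,z\}$. Indeed, for $x\in M_i(u)$, $y\in M_j(u)$ and $z\in M_k(u)$, both sides equal $\sigma^{i+k}\{x,y,z\}$. Thus $q_t=G_tp/N(t)$ satisfies
$$\{q_t,y,q_t\}=\frac{\overline{\varphi(G_ty)}}{N(t)}\,q_t,\qquad \varphi(G_tq_t)=N(t).$$
So $q_t$ is a non-zero tripotent, and $P_2(q_t)y=N(t)^{-1}\varphi(G_ty)\,q_t$. Since $\|q_t\|=\|P_2(q_t)\|=1$, we obtain $\|\varphi\circ G_t\|=N(t)$.

**Step 2: a holomorphic disc.** For $0<s<t<1$, put $\tau=\log(t/s)$ and
$$h(\zeta)=\frac st\,\exp(\tau\zeta T)\,g_{tu}(\zeta q_t)\qquad(|\zeta|<1).$$
By (N2), $\|\exp(\tau\zeta T)\|\le t/s$, so $h$ takes values in the open unit ball. Moreover
$$h(0)=su,\qquad \varphi(h'(0))=s\tau\kappa+\frac st\,N(t).$$
Cauchy's estimate for $g_{su}^{-1}\circ h$ gives $\|G_s^{-1}h'(0)\|\le1$. By Step 1, $|\varphi(h'(0))|\le N(s)$. Hence
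$$\kappa\log\frac ts\le\frac{N(s)}s-\frac{N(t)}t.$$
Divide by $\log(t/s)$ and let $s\uparrow t$. This gives
$$\kappa\le-t\,\frac{d}{dt}\frac{N(t)}t=\frac{1-\alpha t^4}{tN(t)}=r(t)+\frac1{r(t)},\qquad\text{where}\quad r(t)=t\sqrt{\frac{1-\alpha t^2}{1-t^2}}.$$
The function $r$ is continuous on $(0,1)$, tends to 0 as $t\to0$, and satisfies $r(t)\ge t$. It therefore takes values arbitrarily close to 1. Thus $\kappa\le2$. ∎

**Corollary.** *For every JB\*-triple $E$,*
$$n(E)=n(E^*)=n(E^{**})=\begin{cases}1&\text{if $E$ is commutative,}\\ 1/2&\text{otherwise.}\end{cases}$$
*If $E$ has a predual, the predual has the same index.*

*Proof.* The triple $E$ is commutative exactly when $E^{**}$ is. Apply Theorems A, B and C to both. ∎

In particular, $n(E)=1$ implies $n(E^*)=1$ for every JB\*-triple. This settles the remaining case of a question of Martín [M1].
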